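\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tabularx}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cost}{\operatorname{cost}}

\newcommand{\prob}[3]{
\begin{center}\fbox{\parbox{0.9\linewidth}{
#1\\
\begin{tabularx}{\linewidth}{rX}
\textbf{Input:} & #2\\
\textbf{Task:} & #3
\end{tabularx}
}}
\end{center}
}
\begin{document}

\title{A subexponential FPT algorithm for Bipartite Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle{}

\begin{abstract}
\textsc{Bipartite Contraction} asks whether $k$ edge contractions suffice to make an $n$-vertex graph bipartite. Guillemot and Marx solved it in time $2^{O(k^2)}n^{O(1)}$ and asked whether the exponent can be made linear in $k$. We show that it can be made sublinear: there is a deterministic algorithm with running time $2^{O(k/\log^c k)}n^{O(1)}$ for a constant $c>0$. The algorithm is a reduction to the tensor contraction theorem from the recent refutation of the Exponential Time Hypothesis. One of its steps reduces the compression version of the problem, in polynomial time, to graphs of treewidth and maximum degree $k^{O(\log k)}$.
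\end{abstract}

\section{Introduction}\label{sec:intro}

Making a graph bipartite by $k$ modifications is one of the basic problems of parameterized complexity. For vertex deletions, Reed et al.~\cite{RSV} introduced iterative compression and obtained running time $2^{O(k)}n^{O(1)}$. The same method handles edge deletions \cite{GGHNW}. Edge contractions are harder to control, because their cost is not a sum of local terms. Repairing a 2-coloring by contractions costs the \emph{rank} of the set of monochromatic edges, which depends on how these edges are connected.

The contraction problem is known as \textsc{Bipartite Contraction}. Heggernes et al.~\cite{HHLP} proved that it is fixed-parameter tractable, and Marx et al.~\cite{MOR} gave a second proof by treewidth reduction. Guillemot and Marx \cite{GM} obtained running time $2^{O(k^2)}n^{O(1)}$ and asked for $2^{O(k)}n^{O(1)}$. To our knowledge, no better bound than theirs has been published.

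A linear exponent was the natural goal, since the Exponential Time Hypothesis (ETH) excludes anything smaller. In 2026, ETH was refuted in manuscripts of OpenAI \cite{OpenAI} and Anthropic \cite{Anthropic}. Subexponential FPT algorithms followed for \textsc{Cluster Editing} \cite{FS,KPSXZ}, \textsc{$d$-Hitting Set} \cite{KPSXZ}, and further modification problems \cite{Tsur}. To use the new algorithms, one needs solutions that can be described and checked with about $k$ bits. For \textsc{Bipartite Contraction} there are three obstacles. No polynomial kernel is available, a solution may have $\Theta(k^2)$ monochromatic edges, and naming their components takes $\Theta(k\log k)$ bits. We overcome these obstacles and prove the following.

\begin{theorem}\label{thm:main}
\textsc{Bipartite Contraction} has a deterministic algorithm with running time $2^{O(k/(\log k)^{1/128})}\,n^{O(1)}$.
\end{theorem}

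In particular, the problem is solvable in time $O((1+\varepsilon)^k n^{c})$ for every $\varepsilon>0$, with $c$ independent of $\varepsilon$. The same bounds hold for the \textsc{Rank-Cut} problem of \cite{GM}. The only recent result that we rely on is the tensor contraction theorem of \cite{OpenAI}, stated as Theorem~\ref{thm:tensor} below. Some such ingredient is necessary, since Theorem~\ref{thm:main} contradicts ETH. If tensor contraction is replaced by exhaustive search, our algorithm still runs in time $2^{O(k\sqrt{\log k})}n^{O(1)}$.

We build on several earlier ideas. Treewidth reduction is due to \cite{MOR}; our version preserves only optimal solutions, and in return its bound is quasi-polynomial rather than exponential. Its construction is related to the edge-unbreakable decompositions of \cite{LSS,Kumabe}. We also use the decomposition of Cygan et al.~\cite{CKLPPSW}, Baker's layering \cite{Baker}, representative solutions as in \cite{CCHPP}, and graph containers \cite{KW}. Bounding the VC-dimension of small cuts appears in \cite{FM}, and one of our bounds uses the isolation trick of \cite{LP}. Our certificates for the rank adapt the low-stretch trees of Alon et al.~\cite{AKPW}. Containers were combined with tensor contraction in \cite{KKN}, and edge sets were counted by their number of components, in time subexponential in the size of the graph, in \cite{Ring}.

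Section~\ref{sec:prelim} restates the problem for signed graphs. Section~\ref{sec:tw} reduces it to graphs of small treewidth and degree, and Section~\ref{sec:small} reduces it further to graphs of size quasi-polynomial in $k$. In Section~\ref{sec:selection} we solve an auxiliary problem called \textsc{Sparse Selection}. In Section~\ref{sec:reduction} we reduce small instances to it and finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

For a set $F$ of edges, $V(F)$ is the set of their ends, and the \emph{rank} $r(F)$ is the number of edges in a spanning forest of $F$. Note that $|V(F)|\le 2r(F)$. For a vertex set $A$, we write $N[A]$ for its closed neighborhood and $\delta(A)$ for the set of edges with exactly one end in $A$. We say that $A$ \emph{splits} a set if it contains some but not all of its vertices.

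A quantity is \emph{quasi-polynomial} if it is at most $2^{(\log k)^{O(1)}}$. To \emph{guess} an object means to try all possibilities. An $N$-element set has $2^{O(a\log(2+N/a))}$ subsets of size at most $a$. By the Sauer--Shelah lemma \cite{Sauer}, the same bound holds for every family of subsets that shatters no set of size greater than $a$.

In a \emph{signed graph}, each edge is positive or negative, and two vertices are joined by at most one edge of each sign. We write $G^+$ for the spanning subgraph of positive edges. A \emph{coloring} is a map $\chi:V(G)\to\{0,1\}$. It \emph{violates} the positive edges whose ends have different colors and the negative edges whose ends have the same color. We denote the set of violated edges by $F(\chi)$ and let $\cost(\chi)=r(F(\chi))$.

\prob{\textsc{Rank Coloring}}{A signed graph $G$ and an integer $k$}{Find a coloring of minimum cost, or report that every coloring costs more than $k$.}

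\textsc{Bipartite Contraction} is the case where all edges are negative; see \cite[Lemma~1]{GM} or \cite{MOR}. We prove Theorem~\ref{thm:main} for \textsc{Rank Coloring}. Since $k$ may be increased, we assume that it is sufficiently large.

We may use \emph{rigid} edges, which must not be violated. A rigid edge is simulated by $k+1$ paths of length two, each consisting of a positive edge and an edge of the required sign. We may also force a pair of vertices to be joined in $F(\chi)$, by giving it an edge of each sign. These two gadgets express \textsc{Rank-Cut} as \textsc{Rank Coloring} with parameter at most $3k$.

A \emph{compression instance} $(G,X,k)$ comes with a set $X$ of at most $2k+2$ vertices that contains the ends of all negative edges.

\begin{lemma}\label{lem:compression}
An instance $(G,k)$ can be solved by solving at most $|E(G)|$ compression instances with the same vertex set and parameter.
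\end{lemma}
\begin{proof}
Following \cite{RSV}, we insert the edges one at a time, and stop if the optimum exceeds $k$. An optimal coloring $\chi_0$ of the previous graph costs at most $k+1$ in the current one. Reverse the sign of each edge whose ends have different colors in $\chi_0$. The bijection $\chi\mapsto\chi+\chi_0 \pmod 2$ preserves the violated edges, and the negative edges are now those that $\chi_0$ violated. Let $X$ be the set of their ends. \qed
\end{proof}

For $L\supseteq X$, the \emph{torso} on $L$ is $G[L]$ together with a rigid positive edge between any two vertices that have neighbors in a common component of $G\setminus L$. Its colorings that respect the rigid edges are exactly the restrictions of the colorings $\chi$ of $G$ with $V(F(\chi))\subseteq L$, and the violated edges are the same.

Let $\pi$ be a partition of a vertex set $U$. Let $J_\pi$ be a forest on $U$ whose components are the classes of $\pi$, and let $\|\pi\|=|J_\pi|$. Then $r_\pi(F)=r(F\cup J_\pi)-\|\pi\|$ is the rank of $F$ after each class is identified to a single vertex.

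\begin{lemma}\label{lem:glue}
Let $F$ be the disjoint union of $F_0,\dots,F_h$, and let $U$ contain every vertex incident to two of these sets. Let $\pi$ be a partition of $U$, and let $\pi'$ be its restriction to a subset of $U$. Then
\[ r_{\pi'}(F)\le \|\pi\|-\|\pi'\|+\sum_i r_\pi(F_i). \]
Equality holds if $\pi$ is the partition of $U$ by the components of $F\cup J_{\pi'}$.
\end{lemma}
\begin{proof}
We have $r(F\cup J_{\pi'})\le r(F\cup J_\pi)$ and $r_\pi(F)\le\sum_i r_\pi(F_i)$. Under the last condition, the first inequality is tight. Moreover, after the identifications each component has at most one vertex arising from $U$. Thus each cycle lies in a single $F_i$, and the second inequality is tight too. \qed
\end{proof}

\begin{lemma}\label{lem:trees}
The following objects can be found in polynomial time.
\begin{enumerate}
\item[(i)] For a tree with at least $a\ge2$ marked vertices, a decomposition into edge-disjoint subtrees, each with between $a$ and $3a$ marked vertices.
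\item[(ii)] For a connected signed graph $G$ and $P\subseteq V(G)$, a signed path on $P$ of which each coloring $\chi$ of $G$ violates at most $2\cost(\chi)$ edges. If $G=G^+$, all edges of the path are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Root the tree, and let $v$ be a deepest vertex whose subtree has at least $a$ marked vertices. Add child subtrees to $v$ until at least $a$, hence fewer than $2a$, marked vertices are collected. Remove these child subtrees and repeat. The final remainder is added to the last piece.

(ii) List $P$ in the order of a closed walk that traverses each edge of a spanning tree twice. Join consecutive vertices by an edge whose sign is the product of the signs on the walk between them. The tree has at most $\cost(\chi)$ violated edges, and each affects at most two edges of the path. \qed
\end{proof}

\section{Reduction to small treewidth}\label{sec:tw}

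The two lemmas of this section are used again in Section~\ref{sec:reduction}. Let $\Gamma$ be a simple graph with nonnegative integer vertex weights $\omega$, and let $d(A)=|\delta(A)|+\omega(A)$. A \emph{$b$-partition} is a partition of $V(\Gamma)$ into connected parts such that each part $C$ is a single vertex or has $d(C)\le b$, and each component of weight zero is a part. A \emph{port} is a vertex that has positive weight or a neighbor in another part. Thus each part has at most $b$ ports. A part is \emph{big} if more than $10b^3$ edges leave it, and \emph{small} otherwise. Big parts are single vertices.

\begin{lemma}\label{lem:partition}
In time polynomial in $|V(\Gamma)|$ and $b$, we can find a $b$-partition such that every set $A$ with $d(A)\le b$ contains at most $9b^3$ ports and no big part.
\end{lemma}
\begin{proof}
We may assume that all weights are at most $b+1$. Start with the components of weight zero and the remaining single vertices. We improve the partition repeatedly, each time decreasing the sum of $d(C)$ over all parts $C$.

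Let $a=b(2b+1)$. In each component with at least $a$ ports, decompose a spanning tree by Lemma~\ref{lem:trees}(i), with the ports marked. Test by a minimum cut computation whether some subtree lies in a set with $d$-value at most $b$. Suppose that it does. The ports of the subtree lie in at least $2b+1$ parts. The set splits at most $b$ of these, so it contains $b+1$ of them. Let $A$ minimize $d$ among all sets containing these $b+1$ parts; then $d(A)\le b$. For any other part $C$ we have $d(A\setminus C)\ge d(A)$. The inequality
\[ d(C\setminus A)+d(A\setminus C)\le d(C)+d(A) \]
therefore gives $d(C\setminus A)\le d(C)$. The components of $A$ and of the sets $C\setminus A$ form a new $b$-partition. Each of the $b+1$ chosen parts had $d$-value at least one, so the sum decreases.

When no improvement applies, consider any $A$ with $d(A)\le b$. Every subtree that meets $A$ has an edge in $\delta(A)$. Every component of positive weight that meets $A$ contributes at least one to $d(A)$. Hence the ports in $A$ are covered by at most $b$ sets, each a subtree or a component with fewer than $a$ ports. Their number is at most $3ab\le9b^3$. Finally, all neighbors of a big part are ports, so if $A$ contained a big part, it would contain more than $10b^3-b\ge 9b^3$ ports. \qed
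\end{proof}

The next lemma locates a solution that is close to a known coloring. The rank of an edge set is within a factor of two of the number of its ends. This lets a maximum flow capture a constant fraction of the ends not yet located.

\begin{lemma}\label{lem:container}
Let $G$ be a signed graph, let $\Gamma$ be a subgraph of $G^+$ with a $b$-partition, and let $Y\subseteq V(\Gamma)$ be such that $\Gamma$ contains all edges of $G$ incident to $V(\Gamma)\setminus Y$. Given integers $h,j\ge1$, we can find in polynomial time a family $\cZ$ of at most $|Y|(2bh)^{O(j)}$ small parts with the following property. Suppose that
\begin{enumerate}
\item[(a)] $\cost(\chi)\le k$, and recoloring vertices of $V(\Gamma)\setminus Y$ cannot decrease the cost;
\item[(b)] $D\subseteq V(\Gamma)$ contains at most $q$ ports and no big part;
\item[(c)] an edge of $\Gamma$ with an end outside $Y$ is violated by $\chi$ iff it is in $\delta_\Gamma(D)$.
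\end{enumerate}
Then at most $2k(2/3)^j+2q/h$ vertices of $V(\delta_\Gamma(D))$ lie in small parts outside $\cZ$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be $\Gamma$ without the big parts. Neighborhoods are taken in $\Gamma'$. Let $Y_0$ be the union of the small parts meeting $Y$. We construct unions of small parts $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_j$ and return the parts in $Y_j$.

Given $Y_i$, let $Z$ consist of $Y_i$ and the small parts adjacent to it. Build a flow network on $V(\Gamma')$ in which these vertices have infinite capacity and $Z$ is the source. For each vertex $v$, add a node $g_v$ of capacity one, joined in both directions to each vertex of $N[v]$. Join each port outside $Z$ to the sink by an arc of capacity $1/h$. Compute a maximum flow that minimizes the total flow through the nodes $g_v$, and decompose it into paths. Call $v$ \emph{used} if $g_v$ carries flow. Call a part \emph{full} if it lies in $Z$ or has a port with a saturated sink arc. Let $Y_{i+1}$ consist of the full parts and the small parts adjacent to them. The flow value is at most $|V(\delta_{\Gamma'}(Z))|$, so the number of parts grows by a factor of $(2bh)^{O(1)}$.

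Let $U\supseteq Z$ be the set of vertices reachable from the source in the residual network. For each $v\in V(\delta_{\Gamma'}(U))$, the node $g_v$ belongs to the corresponding minimum cut. It carries one unit of flow, and after it a flow path meets neither $U$ nor another such node.

\begin{quote}
{\em Claim.} $Y_{i+1}$ contains $N[U]$ and all used vertices.
\end{quote}

Consider a flow path $u_0,g_{v_0},u_1,\dots,g_{v_t},u_{t+1}$. If $t'<t$, then every port in $N[v_{t'}]\setminus Z$ is saturated, as otherwise some flow could end earlier. The walk $u_0,v_0,u_1,\dots,u_t$ enters each new part at a port, so it visits only full parts. Also $v_t\in N[u_t]$. Hence all used vertices lie in $Y_{i+1}$. Next, all ports in $U\setminus Z$ are saturated, so a part contained in $U$ is full. (A part without ports is a component, and is reachable only if it lies in $Z$.) A part split by $U$ contains a used vertex, and all vertices of $N[U]\setminus U$ are used. This proves the claim.

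Let $\Sigma=V(\delta_\Gamma(D))\cap V(\Gamma')$ and $m_i=|\Sigma\setminus Y_i|$. By (c), $m_0\le2k$. Let $I$ be the set of ends of the edges of $\Gamma$ between $D\cap U$ and $D\setminus U$. Flip the colors on $D\setminus U$, which is disjoint from $Y$. Afterwards, (c) holds with $D\cap U$ in place of $D$. Every vertex of $\Sigma\setminus N[U]$ loses all its violated edges, so removing the repaired edges lowers the rank by at least $|\Sigma\setminus N[U]|/2$. The newly violated edges have both ends in $I$. By (a) and the claim,
\begin{equation}\label{eq:opt}
m_{i+1}\le|\Sigma\setminus N[U]|\le2|I|.
\end{equation}

Since $I\subseteq D\cap V(\delta_{\Gamma'}(U))$, flow paths of total value $|I|$ leave $U$ through the nodes $g_v$ with $v\in I$. Those ending at ports in $D$ have total value at most $q/h$. For each of the others, the corresponding walk from $v$ crosses $\delta(D)$. So the path contains, at or after $g_v$, a node $g_w$ with $w\in\Sigma$. The next vertex on the path is outside $U\supseteq N[Y_i]$, which shows that $w\in Y_{i+1}\setminus Y_i$. As $g_w$ has capacity one, we get $|I|\le m_i-m_{i+1}+q/h$. With (\ref{eq:opt}) this yields $m_{i+1}\le\frac23(m_i+q/h)$, and the lemma follows by induction. \qed
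\end{proof}

To \emph{complete} $\cZ$, we add the parts of the exceptional vertices, then all parts adjacent to a part chosen so far, and finally all parts meeting $Y$. The completed family covers both ends of every violated edge of $\Gamma$. Indeed, such an edge has both ends in $Y$, or it lies in $\delta(D)$ and has an end in a small part.

\begin{theorem}\label{thm:tw}
Given a compression instance $(G,X,k)$, we can find in polynomial time a set $L\supseteq X$ that contains $V(F(\chi))$ for every optimal coloring $\chi$ of cost at most $k$, and whose torso has treewidth and maximum degree $k^{O(\log k)}$.
\end{theorem}
\begin{proof}
We work in $G^+$, where $\chi$ violates at most $k^2$ edges. Let $b=2k^2+2$. For a vertex set $R$, let $Y(R)$ consist of the vertices of $R$ that are in $X$ or have a neighbor outside $R$. We build a laminar family of connected sets. Its maximal members are the components of $G^+$ meeting $X$; the other components contain no violated edge. Each member $R$ with $|R|\ge2$ will satisfy $1\le|\delta(R)|+|R\cap X|\le b$.

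To define the children of such a member, let $\omega(v)$ be the number of edges at $v$ leaving $R$, plus one if $v\in X$. Increase the weight of one vertex of $Y(R)$ so that $\omega(R)=b+1$, and apply Lemma~\ref{lem:partition} to $\Gamma=G^+[R]$. All parts are proper subsets of $R$, and those with at least two vertices satisfy the invariant. One color class $D$ of $\chi$ in $R$ has $d(D)\le k^2+(b+1)/2\le b$, so it contains at most $q=9b^3$ ports and no big part. Apply Lemma~\ref{lem:container} with $Y=Y(R)$, $h=8q$, and $j=O(\log k)$ large enough that there is no exceptional vertex. The children of $R$ are the $k^{O(\log k)}$ parts of the completed family.

Let $L$ be the set of vertices $v$ for which $\{v\}$ is a member. A vertex of $V(F(\chi))\cap R$ lies in $Y(R)$ or on a violated edge of $G^+[R]$, and in both cases it lies in a child of $R$. Hence $V(F(\chi))\subseteq L$. Let $B_R$ be the union of $Y(R')$ over the children $R'$ of $R$. Then $Y(R)\subseteq B_R$. It follows by induction from the leaves that all sets $Y(R)$ and $B_R$, and thus $X$, are contained in $L$.

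A vertex of $R$ that lies in no child has its neighbors among such vertices and in $B_R$. Therefore a positive torso edge at $v$ arises from an edge $vw$ of $G^+$, and it lies inside $B_R$ for the smallest member $R$ containing $v$ and $w$. The bags $B_R$, with an extra root bag $X$, form a tree decomposition of the torso of width $k^{O(\log k)}$. At most $b$ edges at $v$ leave the parent of $\{v\}$, so at most $b+1$ members $R$ arise for each $v$. This bounds the degree. \qed
\end{proof}

Simulating the rigid edges of the torso preserves both bounds and gives a compression instance with the same set $X$.

\section{Reduction to small graphs}\label{sec:small}

\begin{lemma}\label{lem:small}
There is a constant $c$ such that, if \textsc{Rank Coloring} is solvable in time $T(k)$ on graphs with at most $2^{(\log k)^c}$ vertices, then it is solvable in time $2^{O(k/\log k)}\,T(2k)\,n^{O(1)}$ on all graphs.
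\end{lemma}

The proof occupies this section. It is a dynamic program over separators that stay away from most of the solution, and on which there are only $2^{o(k)}$ relevant states. By Lemma~\ref{lem:compression} and Theorem~\ref{thm:tw}, it suffices to treat a connected compression instance $(G,X,k)$ of treewidth and maximum degree $2^{O(\ell^2)}$, where $\ell=\lceil\log k\rceil$. For the analysis, fix an optimal coloring $\chi$ of cost at most $k$. Its class $A=\chi^{-1}(1)$ satisfies $V(\delta(A))\subseteq V(F(\chi))\cup X$, so
\begin{equation}\label{eq:boundary}
|V(\delta(A))|\le4k+2.
\end{equation}
We set $\lambda=\ell^4$, $M=\ell^{15}$, and $\theta=\ell^{18}$.

For a node $t$ of a rooted tree decomposition, let $\beta(t)$ be its bag and $\sigma(t)$ the intersection with the parent bag (empty at the root). Let $\alpha(t)$ be the union of the bags in the subtree of $t$, minus $\sigma(t)$.

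\begin{theorem}[\cite{CKLPPSW}]\label{thm:unbreakable}
For a connected graph $G$, one can compute in time $2^{O(\lambda\log\lambda)}n^{O(1)}$ a rooted tree decomposition such that, for every node $t$,
\begin{enumerate}
\item[(i)] $G[\alpha(t)]$ is connected, its neighborhood is $\sigma(t)$, and $|\sigma(t)|\le\lambda$;
\item[(ii)] for every separation $(C,C')$ of $G$ with $|C\cap C'|\le\lambda$, one of $C,C'$ contains at most $\lambda$ vertices of $\beta(t)$.
\end{enumerate}
\end{theorem}

A \emph{tree-partition} divides the vertices into nonempty \emph{cells}, arranged in a tree, so that each edge lies in one cell or joins adjacent cells. A graph of treewidth $w$ and maximum degree $\Delta$ has a tree-partition with cells of size $O(w\Delta)$ \cite{DO}. By the approximation algorithm of \cite{BGJ}, one with cells of size $(w\Delta)^{O(1)}$ can be found in polynomial time.

Fix a node $t$ of the decomposition of Theorem~\ref{thm:unbreakable}. Let $G_t$ be $G[\alpha(t)\cup\sigma(t)]$ without the edges inside $\sigma(t)$. Let $H$ be obtained from $G[\beta(t)]$ by turning $\sigma(t)$, and $\sigma(t')$ for each child $t'$, into a clique. Then $H$ is connected, and its degree is $2^{O(\ell^2)}$ by (i). So is its treewidth: contract each $\alpha(t')$, take a tree decomposition of the resulting minor of $G_t$, replace each contracted vertex by $\sigma(t')$, and add $\sigma(t)$ to all bags. Compute a tree-partition of $H$. After merging two adjacent cells if necessary, $\sigma(t)$ lies in one cell, which we take as the root. Each cell has $2^{O(\ell^2)}$ vertices and children.

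For an \emph{offset} $i\in\{1,\dots,M\}$, the \emph{walls} are the cells at depths $i,i+M,i+2M,\dots$ Assign each edge of $G_t$ inside $\beta(t)$ to the deepest cell that it meets, and each graph $G_{t'}$ to the deepest cell that meets $\sigma(t')$. For a wall $x$, let $G_x$ consist of the vertices of $x$ and its descendants, and everything assigned to its proper descendants.

We call nodes and walls \emph{regions}. The \emph{boundary} of a node is $\partial t=\sigma(t)$, and that of a wall is $\partial x=x$. Only vertices of $\partial x$ are incident to edges both inside and outside $G_x$. Now let $x$ be $t$ or one of its walls. The \emph{subregions} of $x$ are the topmost walls below $x$, and the children $t'$ of $t$ whose graphs belong to $G_x$ but not to the graph of one of these walls. The \emph{core} of $x$ is the union of the cells from $x$ (from the root cell if $x=t$) down to and including these walls. The core contains the boundaries of $x$ and of its subregions. Its size and the number of subregions are $2^{O(M\ell^2)}$.

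We first deal with regions that contain little of the solution. A set $F$ is \emph{light} for $x$ if it is the violated set of a coloring of $G_x$ and $|V(F)|\le\theta$. Two light sets are \emph{equivalent} if they arise from colorings that agree on $\partial x$, and have the same rank, the same number of ends, the same ends in $\partial x$, and the same partition of $\partial x$ into components.

\begin{lemma}\label{lem:light}
In time $2^{(\log k)^{O(1)}}n^{O(1)}$, we can find for each region $x$ a set $L_x$ of quasi-polynomial size such that every light set is equivalent to one with all ends in $L_x$.
\end{lemma}
\begin{proof}
Flipping all colors in a component of $G_x$ does not change the violated set. Up to such flips, Lemma~\ref{lem:trees}(ii) shows that light sets give at most $(|\partial x|+1)^{2\theta}$ colorings of $\partial x$. So there are $2^{O(\theta\ell^2)}$ equivalence classes. We let $L_x$ consist of the ends of one member of each class.

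We find these members bottom-up. Replacing the portion of a light set in a subregion by an equivalent one does not change its class. Hence each class has a member whose ends lie in the core and the sets $L_y$ of the subregions. We try all edge sets on at most $\theta$ of these vertices. Lightness and equivalence can be tested in polynomial time, since a violated set determines its coloring up to flips of components. \qed
\end{proof}

Call a subregion $y$ \emph{heavy} if $F(\chi)\cap E(G_y)$ is not light. For a set $\cH$ of subregions of $x$, let $U_\cH=\partial x\cup\bigcup_{y\in\cH}\partial y$. A \emph{state} on a vertex set consists of a coloring and a partition of it. The \emph{true} state is given by $\chi$ and the components of $F(\chi)$.

\begin{lemma}\label{lem:states}
For each node $t$, offset, and region $x$ as above, we can list $2^{O(k/\ell)}$ pairs in time $2^{O(k/\ell)}n^{O(1)}$. Each pair consists of a set $\cH$ of subregions and a state on $U_\cH$ whose partition $\pi$ has $\|\pi\|\le k$. For each $t$ there is an offset for which every list contains the set of heavy subregions with the true state.
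\end{lemma}
\begin{proof}
Let $S$ be the set of vertices of $H$ that lie in $V(F(\chi))$ or have an $H$-neighbor of the other color. If $A$ splits $\sigma(t')$, then $\alpha(t')$ meets $V(\delta(A))$. Hence $|S|=O(k\lambda)$ by (\ref{eq:boundary}). A vertex is within distance $\lambda$ of a wall in $H$ for at most $2\lambda+1$ offsets. So for some offset, only $O(k\lambda^2/M)=O(k/\ell^7)$ vertices of $S$ are this close to the walls. We use this offset.

The sets $V(G_y)$ for wall subregions $y$ and the sets $\alpha(t')$ for node subregions $t'$ are pairwise disjoint. Thus at most $2k/(\theta-\lambda)$ subregions are heavy. We guess them among $2^{O(kM\ell^2/\theta)}=2^{O(k/\ell)}$ possibilities. Now $|U_\cH|=2^{O(\ell^2)}$. Boundaries of nodes contribute $O(k\lambda/\theta)$ vertices to $U_\cH$, and we guess their colors. The other vertices form a set $U'$ contained in the walls. Only $O(k/\ell^7)$ vertices of $U_\cH$ lie in nontrivial classes of the true partition, so we guess this partition too.

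It remains to list the colorings of $U'$; we may assume $|\beta(t)|>\lambda$. There are $2^{O(\ell^6)}$ vertices within distance $\lambda$ of $U'$. We guess which of them are in $S$, and their colors, among $2^{O(k/\ell)}$ possibilities. If $u\in U'$ is within distance $\lambda$ of $S$, it has the color of a nearest vertex of $S$. Otherwise, the ball of radius $\lambda$ around $u$ is monochromatic, and it has more than $\lambda$ vertices. Let $\cB$ be the family of these balls.

Consider the sets $A'\subseteq V(G)$ that satisfy (\ref{eq:boundary}) and split no ball of $\cB$. The \emph{pattern} of $A'$ is the set of balls that it contains. Suppose that the patterns shatter $s\ge2$ balls. Choose $\lceil\log s\rceil$ such sets that separate every two of these balls, and let $Z$ be the union of their sets $V(\delta(A'))$. The balls lie in distinct atoms $C_1,\dots,C_s$ of the Venn diagram of the chosen sets. Each pair $(C_j,(V(G)\setminus C_j)\cup Z)$ is a separation with more than $\lambda$ vertices of $\beta(t)$ on both sides. Theorem~\ref{thm:unbreakable}(ii) gives $|C_j\cap Z|>\lambda$. Therefore $s\lambda\le(4k+2)\lceil\log s\rceil$, and $s=O(k/\ell^3)$.

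By the Sauer--Shelah lemma there are $2^{O(k/\ell)}$ patterns. We enumerate them by deciding the balls one at a time. Whether a partial pattern extends is a minimum cut problem in the hypergraph that has a unit hyperedge $N_G[v]$ for each vertex $v$ and an infinite hyperedge for each ball. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:small}]
We process the nodes bottom-up. For each node we try all offsets, processing first the walls bottom-up and then the node itself. For a region $x$ and a state $(\psi',\pi')$ on $\partial x$, we store the coloring of $G_x$ extending $\psi'$ whose violated set has the least $r_{\pi'}$-value found so far.

Consider a pair $(\cH,(\psi,\pi))$ in the list of $x$. Let $G_0$ be $G_x$ without the edges and non-boundary vertices of the regions in $\cH$. Take the torso of $G_0$ on the union of the core, $X\cap V(G_0)$, and the sets $L_y$ of the subregions $y\notin\cH$. Add rigid edges that enforce $\psi$ up to a global flip, and add both signs on the edges of $J_\pi$. This instance has quasi-polynomial size, and we solve it with parameter $2k$. If this succeeds, we extend the solution to a coloring of $G_0$ that agrees with $\psi$. We combine it with the colorings stored for the regions in $\cH$ under the restrictions of $(\psi,\pi)$, if these exist. The result is a candidate for the restriction of $(\psi,\pi)$ to $\partial x$.

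We claim that the coloring stored for the true state on $\partial x$ is at least as good as $\chi$ on $G_x$, where walls are taken for the offsets of Lemma~\ref{lem:states}. Consider the heavy subregions and the true state. By Lemma~\ref{lem:light}, the coloring found for $G_0$ has $r_\pi$-value at most that of $\chi$ on $G_0$. By induction, the same holds for each heavy subregion. The inequality of Lemma~\ref{lem:glue} applies to the candidate, and it is an equality for $\chi$. This proves the claim. The root has empty boundary, so its stored coloring is optimal. The running time follows from Lemmas~\ref{lem:light} and~\ref{lem:states}. \qed
\end{proof}

\section{Solving \textsc{Sparse Selection}}\label{sec:selection}

A \emph{Boolean tensor network} is a bipartite multigraph with a table at each vertex, specifying which assignments of bits to the incident edges the vertex accepts. We use the following case of \cite[Theorem~D.1]{OpenAI}; see also the statements in \cite[Theorem~A.1]{KKN} and \cite{SS}.

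\begin{theorem}[\cite{OpenAI}]\label{thm:tensor}
For a Boolean tensor network with $O(s)$ vertices and edges and maximum degree at most $s^{9/10}$, the assignments accepted by all vertices can be counted deterministically in time $2^{O(s/\sqrt{\log s})}$.
\end{theorem}

An accepted assignment can then be found by fixing the bits one at a time. We need a version with many more variables, few of which are set to one. To keep its graph apart from the others, we call its vertices \emph{nodes} and its edges \emph{items}. A \emph{selection} is a set of items.

\prob{\textsc{Sparse Selection}}{A graph with an integer weight $w(e)\ge1$ on each item, integers $k,W$, and for each node a function assigning a cost in $\mathbb{N}\cup\{\infty\}$ to each set of incident items}{If there is a sparse selection, find a selection that costs no more than any sparse selection.}

The cost of a selection is the sum of its costs at the nodes. It is \emph{sparse} if it has cost at most $k$, weight at most $W$, and at most $k^{3/4}$ items at each node.

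\begin{lemma}\label{lem:selection}
Suppose that $k\le W\le k\log k$ and $\sum_e2^{-w(e)}\le W$, and that the size of the graph and the time to evaluate a cost are quasi-polynomial. Then \textsc{Sparse Selection} can be solved in time $2^{O(W/\sqrt{\log k})}$.
\end{lemma}
\begin{proof}
Fix a cheapest sparse selection and an order of the nodes. The order can be cut into $t=O(k^{1/4}\log k)$ intervals, each incident to at most $2k^{3/4}$ selected items. We guess the intervals and the cost within each. For each pair $i\ne j$, we also guess the number $a_{ij}$ and the weight $w_{ij}$ of the selected items between intervals $i$ and $j$. There are $2^{O(k^{3/5})}$ possibilities.

Let $E_{ij}$ be the set of all items between the two intervals, and let $\mu_{ij}=\sum_{e\in E_{ij}}2^{-w(e)}$. List the subsets of $E_{ij}$ with size $a_{ij}$ and weight $w_{ij}$. Their number is at most $|E_{ij}|^{a_{ij}}$, and also at most
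\[ 2^{w_{ij}}\prod_{e\in E_{ij}}\bigl(1+2^{-w(e)}\bigr)\le2^{w_{ij}+2\mu_{ij}}. \]
Create a vertex for each interval, and join vertices $i$ and $j$ by enough parallel edges to encode a position in this list. By the first bound, every degree is $O(k^{4/5})$. By the second, there are at most $3W+t^2=O(W)$ edges.

A vertex accepts if its bits encode subsets that can be extended, by at most $2k^{3/4}$ items inside its interval, to attain the guessed cost. The tables are computed by exhaustive search in time $2^{O(k^{4/5})}$. We make the network bipartite by subdividing each edge with an equality test, and apply Theorem~\ref{thm:tensor} with $s=W$. Every accepted assignment gives a selection of the guessed total cost, and for the correct guess there is one. \qed
\end{proof}

\section{Reduction to \textsc{Sparse Selection}}\label{sec:reduction}

We need three more tools. The first reduces the number of violated edges, the second approximates a cut, and the third certifies a bound on the rank.

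\subsection{Reducing the number of violated edges}

\begin{lemma}\label{lem:sparsify}
Let $(G,X,k)$ be a compression instance and $2\le\tau\le k$. In time $2^{O((k/\tau)\log(2+n\tau/k))}n^{O(1)}$ we can list pairs $(G',\rho)$, where $G'$ is a spanning subgraph with $O(k\tau^3)$ negative edges and $\rho$ is a coloring of $O(k\tau)$ vertices, such that:
\begin{enumerate}
\item[(i)] for every pair and every coloring extending $\rho$, the violated sets in $G$ and $G'$ have the same components;
\item[(ii)] every coloring $\chi$ of cost at most $k$ extends $\rho$ and violates $O(k\tau^3)$ edges of $G'$, for some pair.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{literal} over $v$ is a pair $y=(v,c)$ with $c\in\{0,1\}$, and $\bar y=(v,1-c)$. Each edge of $G$ is violated by two pairs of literals $yz$ and $\bar y\bar z$, its \emph{lifts}. The lifts form a graph $\hat G$ on the literals. We identify a coloring with its set of literals, so that $\hat G[\chi]$ is a copy of the violated subgraph. Let $S=V(F(\chi))$.

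Given a set $Q$ of literals, call a literal \emph{covered} if it is in $N[Q]$. Take a spanning forest of $\hat G[Q]$ and attach each other covered literal to one neighbor in $Q$, obtaining a forest $\Psi$. A lift outside $\Psi$ is \emph{redundant} if its ends lie in the same tree of $\Psi$. A coloring that contains $Q$ and the ends of a redundant lift also contains the path of $\Psi$ between them. Consequently, for colorings containing $Q$, we may delete any set of edges that can be violated only through redundant lifts.

Call $Q\subseteq\chi$ \emph{closed} if no edge of $\hat G[\chi]$ joins two trees of $\Psi$. Adding the ends of such an edge to $Q$ decreases the number of trees. Hence any $Q\subseteq\chi$ can be closed while at most tripling its size.

\emph{First phase.} Start with $Q=\emptyset$. While some literal of $\chi$ has more than $\tau$ uncovered neighbors in $\chi$, add it to $Q$. Then close $Q$. We get $|Q|\le6k/\tau$, and all but $2k\tau+k$ edges of $\hat G[\chi]$ are redundant. Every covered literal of $\chi$ lies over $S$.

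Call an edge \emph{special} if it has a redundant lift. Let $R(y)$ be the set of vertices under the literals $z$ for which $yz$ is redundant. If $y\notin\chi$, then $R(y)\subseteq S$: either $z$ is a covered literal of $\chi$, or $\bar y\bar z$ is an edge of $\hat G[\chi]$. It follows that $S$ meets every special edge. A maximal matching therefore gives a vertex cover $X_1$ of the special edges with $|X_1|\le4k$. Greedily choose at most $2k/\tau$ literals outside $\chi$ so that the union $X_2\subseteq S$ of their sets $R(\cdot)$ satisfies $|R(y)\setminus X_2|\le\tau$ for all $y\notin\chi$.

A literal $y$ over $X_1$ is \emph{forced} if $|R(y)\setminus X_2|>\tau$. Forced literals belong to $\chi$. We put them and $Q$ into $\rho$. Let $X'$ be the union of $X$, $X_1$, $X_2$, the vertices under $Q$, and the sets $R(y)$ for unforced $y$ over $X_1$. Then $|X'|=O(k\tau)$. A special edge not inside $X'$ has a redundant lift with a forced end, so $\rho$ excludes its other lift. We delete all these edges. Now $\chi$ violates $O(k\tau)$ edges not inside $X'$.

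\emph{Second phase.} Restrict $\hat G$ to the $N=2|X'|$ literals over $X'$ and start with a new empty set $Q$. While some literal of $\chi$ has more than $\tau^2$ uncovered neighbors, add it to $Q$. Then close $Q$. We get $|Q|\le3N/\tau^2$. Forbid all literals with more than $\tau^2$ uncovered neighbors.

In the graph of lifts joining different trees of the new forest $\Psi$, the set $\chi$ is independent. We apply the container procedure of \cite{KW} to this graph. While some allowed literal has more than $\tau^2$ allowed neighbors, take the first one. If it is not in $\chi$, forbid it. Otherwise record it and forbid its neighbors. At most $N/\tau^2$ literals are recorded, and they determine the procedure.

Put $Q$ and the complements of the forbidden literals into $\rho$. Inside $X'$, keep only the edges with a non-redundant lift between allowed literals. Such a lift is in $\Psi$, has an uncovered end, or joins two trees. So at most $(2\tau^2+1)N=O(k\tau^3)$ edges remain inside $X'$, including all remaining negative edges.

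The construction depends on $\chi$ only through four sets of $O(k/\tau)$ literals, which we guess. We discard a guess if $\rho$ is contradictory or a size bound fails. The justification of the deletions does not use that the guess is correct, so (i) holds for every pair. \qed
\end{proof}

\subsection{Approximating a cut}

We use the theorem of Lov\'asz and Cherkassky \cite{Lovasz,Cherkassky} in its fractional form. In a multigraph with a set of terminals, let $\lambda_t$ be the size of a minimum cut between the terminal $t$ and the other terminals. Then paths joining distinct terminals can be packed fractionally, with load at most one on each edge, to total value $\frac12\sum_t\lambda_t$.

\begin{lemma}\label{lem:approx}
Let $\Gamma$ be a simple graph on $n$ vertices, let $2\le b\le K$, and let $X$ be a set of at most $K$ vertices. In time $2^{O((K/b)\log(2+nb/K))}(n+K)^{O(1)}$ we can list pairs $(\cP,\hat A)$, where $\cP$ is a $b$-partition for weights that are positive on $X$, and $|\delta(\hat A)|\le K$. For every $A$ with $|\delta(A)|\le K$, some pair satisfies:
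\begin{enumerate}
\item[(i)] each part contains $O(b^2\log n)$ edges of $\delta(A)$;
\item[(ii)] $A\triangle\hat A$ contains $O(Kb^4)$ ports and no big part.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $n^{2b+1}$ connected sets $C$ with $|\delta(C)|\le b$. A random sample of $\lfloor K/b\rfloor$ edges of $\delta(A)$ misses any given $a$ of its edges with probability at most $e^{-a/(2b)}$. So for some $a=O(b^2\log n)$ there is a sample with an edge inside every such $C$ that contains at least $a$ edges of $\delta(A)$. We guess one end of each sampled edge and give it weight $b+1$. The other vertices of $X$ get weight one, and the rest weight zero. The total weight is at most $3K$. The partition $\cP$ of Lemma~\ref{lem:partition} then satisfies (i).

Call a set \emph{solid} if all its supersets have $d$-value greater than $b$. Big parts are solid, and so are sets with at least $q=9b^3+1$ ports. In each component with at least $3bq$ ports, use Lemma~\ref{lem:trees}(i) to decompose a spanning tree into \emph{pieces} with between $3bq$ and $9bq$ ports. Decompose each piece again into subtrees with between $q$ and $3q$ ports. Each piece has at least $b$ subtrees, all solid. For some $i\le b$, the set $A$ splits the $i$th subtree of at most $K/b$ pieces. We guess $i$ and these pieces. Let $\cB$ consist of the $i$th subtrees of the other pieces, and the big parts. Then $|\cB|\le2n$.

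Consider the sets $A'$ with $|\delta(A')|\le K$ that split no member of $\cB$, and their patterns on $\cB$. Suppose that $s$ members are shattered. They are disjoint, and we contract each to a terminal. Add one more terminal, joined to each vertex $v$ by $\omega(v)$ edges. By solidity and the Lov\'asz--Cherkassky theorem, there is a packing of value at least $sb/2-3K$ that avoids the added terminal. A random bipartition of the $s$ members separates the ends of each path with probability $1/2$. Since every bipartition is realized by some $A'$, we obtain $K\ge sb/4-3K/2$, that is, $s\le10K/b$.

The Sauer--Shelah lemma now bounds the number of patterns as required. We enumerate them by minimum cut computations, deciding one member at a time, and output a set $\hat A$ realizing each. Suppose that $\hat A$ has the pattern of $A$. Then $A\triangle\hat A$ avoids the big parts and every piece without an edge of $\delta(A)\cup\delta(\hat A)$. There are at most $2K$ other pieces. All remaining ports lie in at most $3K$ components of positive weight, each with fewer than $3bq$ ports. This proves (ii). \qed
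\end{proof}

\subsection{Certifying the rank}

To show that a forest spans an edge, one can exhibit the path between its ends. The total length of these paths is too large for our purposes. The next lemma shortens them by letting them stop at a small set of \emph{roots}, whose connections can be guessed.

\begin{lemma}\label{lem:paths}
Let $H$ be a multigraph with at most $m$ edges, let $R_0\subseteq V(H)$, and let $s$ be sufficiently large. There are a spanning forest $\Phi$ of $H$, a set of roots $R\supseteq R_0$ with $|R|\le|R_0|+O(m/s)$, a forest $J$ on $R$, and a list of paths in $\Phi$, each of length at most $s^2$ and without internal roots, such that:
\begin{enumerate}
\item[(i)] each edge of $J$ is assigned a path joining its ends;
\item[(ii)] each edge $uv$ of $H$ is assigned either a root-free path from $u$ to $v$, or paths from $u$ and from $v$ to roots in the same component of $J$, where no path is needed for an end that is a root;
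\item[(iii)] counted with multiplicity, the paths have total length $ms^{o(1)}$, and each edge lies on at most $s^2+2$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\lceil\sqrt{\log s}\,\rceil$, $x=2^{t+1}$, and $a=1+\lceil x\log s\rceil$. We grow a forest in $t$ rounds, starting with no edges and no roots. An edge is \emph{live} if it joins two different trees that do not both have a root. After round $i$, there will be $m_i\le m(2/x)^i$ live edges. Each tree without a root will have diameter less than $(4a)^i$, and each vertex in another tree will be at distance less than $(4a)^i$ from its root.

For the next round, consider the multigraph of live edges in which each tree is contracted and all rooted trees are merged into one vertex $o$. In this graph minus $o$, choose a maximal family of disjoint balls of radius $a$ that span at least $s$ edges each. Put a root in the central tree of each ball and merge this tree into $o$. This creates at most $m_i/s$ roots. Choose $r\in\{2a,\dots,2a+x-1\}$ so that at most $m_i/x$ edges leave the ball of radius $r$ around $o$. Attach the trees in this ball to rooted trees by breadth-first search.

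By maximality, each ball of radius $a$ in the remaining graph spans fewer than $s$ edges. Grow a ball there until the number of edges leaving it is at most $1/x$ times the number it spans. This happens at a radius below $a$, since $(1+1/x)^{a-1}\ge s$. Join its trees by breadth-first search, remove the ball, and repeat. In total at most $2m_i/x$ edges stay live, and the distance bounds are maintained.

After $t$ rounds at most $m/s$ edges are live, and we make their ends roots. An edge that ceased to be live in round $i+1$ gets the path between its ends, or the two paths to their roots. The lengths are at most $(4a)^{i+1}\le s^{1+o(1)}$, and their sum is at most
\[ \sum_{i<t}2m(2/x)^i(4a)^{i+1}\le mx\,(O(\log s))^{t+2}=ms^{o(1)}. \]

Extend the forest to a spanning forest $\Phi$. In each tree, fix a closed walk traversing each edge twice. Add to the roots the set $R_0$, every $s$th vertex of each walk, and all vertices on more than $s^2$ of the paths. Apart from $R_0$, there are $O(m/s)$ roots in all. From each end of an edge, follow its path only up to the first root. Every edge still on a path then has a non-root end, so it lies on at most $s^2$ paths.

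Finally, let $J$ be a spanning forest of the pairs of roots visited consecutively by the walks, and assign to its edges their paths in $\Phi$. These have length at most $2s$ and use each edge at most twice. Roots in the same component of $H$ are connected in $J$, which gives (ii). \qed
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:solver}
On graphs of quasi-polynomial size, \textsc{Rank Coloring} can be solved deterministically in time $2^{O(k/p)}$, where $p=\lceil(\log k)^{1/128}\rceil$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:compression}, we consider a compression instance $(G,X,k)$. Fix an optimal coloring $\chi$ of cost at most $k$, and let $A=\chi^{-1}(1)$. Let $\ell=\lceil\log(n+k)\rceil$, so that $\ell^{O(\log\ell)}=o(2^p)$. We make a constant number of guesses, each among $2^{O(k/p)}$ possibilities. Statements about $\chi$ refer to the correct guesses.

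\emph{Step 1: blocks.} Guess $(G_1,\rho_1)$ from Lemma~\ref{lem:sparsify} with $\tau=\ell^2$. Let $X_1$ be the union of $X$ and the domain of $\rho_1$, and let $\Gamma=G_1^+$. Guess $(\cP,\hat A)$ from Lemma~\ref{lem:approx} for $\Gamma$ and $X_1$, with $K=\Theta(k\ell^6)$ and $b=\ell^8$. Then $D=A\triangle\hat A$ contains $k\ell^{O(1)}$ ports and no big part.

Apply Lemma~\ref{lem:container} to $G_1$ with $Y=X_1\cup V(\delta_\Gamma(\hat A))$. Condition (a) follows from Lemma~\ref{lem:sparsify}(i), and (c) from the choice of $Y$. For suitable $h=\ell^{O(1)}$ and $j=O(\log\ell)$ there are at most $k/\ell^2$ exceptional vertices. We guess them and complete the family. Its $k\ell^{O(\log\ell)}$ parts are the \emph{blocks}. Let $P\supseteq X_1$ be the set of their ports.

Let $H$ be the signed graph on $P$ with the following edges: the negative edges of $G_1$, and those edges of $\Gamma$ between different blocks that have an end in a small block or belong to $\delta(\hat A)$. An edge of $\Gamma$ is \emph{frozen} if it is neither in $H$ nor inside a block. The coloring $\chi$ violates no frozen edge.

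\emph{Step 2: zones.} Guess $(H_2,\rho_2)$ from Lemma~\ref{lem:sparsify} for $(H,X,k)$ with $\tau=p^2$. The \emph{links} are the edges of $H_2$ and the pairs of ports in a common block. There are fewer than $k2^p$ ports and links.

Consider a coloring $\psi$ of $G$ that extends $\rho_1$ and $\rho_2$ and violates no frozen edge. For each block $B$, let $F_B$ be the violated set in $\Gamma[B]$. Choose a forest $J_B$ of links of $B$ that connects the same pairs of ports as $F_B$. Call a link \emph{active} if it is in some $J_B$ or is a violated edge of $H_2$. Blocks meet the other violated edges only in ports. Using Lemma~\ref{lem:sparsify}(i) twice, we get
\begin{equation}\label{eq:cost}
\cost(\psi)=\sum_B\bigl(r(F_B)-|J_B|\bigr)+r(\text{active links}).
\end{equation}

For each block $B$, take the path on its ports given by Lemma~\ref{lem:trees}(ii) for $\Gamma[B]$. For each component of the frozen edges, take an arbitrary \emph{tie path} on its vertices in $P$. Let $\Gamma_2$ be the simple graph on $P$ underlying $H_2$ and all these paths. The set $A$ cuts $O(kp^6)$ edges of $H_2$, at most $2k$ edges of block paths, and no edge of a tie path. Guess $(\cP_2,\hat A_2)$ from Lemma~\ref{lem:approx} for $\Gamma_2$ and the empty set, with $K=\Theta(kp^6)$ and $b=p^8$. We call the parts of $\cP_2$ \emph{zones}.

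\emph{Step 3: roots.} Let $R_0$ be the set of vertices of $P$ incident to more than $4^p$ links, so $|R_0|\le2k/2^p$. Apply Lemma~\ref{lem:paths} to the $O(kp^6)$ active links of $\chi$, with $s=\lceil\log^3k\rceil$. Then $|R|=O(k/\log^2k)$, so we can guess $R$ and $J$. A \emph{segment} is a path of between one and $s^2$ links without internal roots. We divide each segment of length at least two into two \emph{halves} whose lengths differ by at most one.

\emph{Step 4: the instance.} We create a node for each zone, edge of $\Gamma_2$, block, link, edge of $J$, and segment. Unless stated otherwise, a node has cost zero if its conditions hold and cost $\infty$ if they do not.
\begin{itemize}
\item A \emph{zone} has an item to each edge of $\Gamma_2$ that meets it. It must have a coloring, consistent with $\rho_1$ and $\rho_2$, with the following properties. The item of an edge inside the zone is selected iff its ends have different colors. The item of an edge leaving the zone at $u$ is selected iff the color of $u$ differs from the one given by $\hat A_2$.
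\item An \emph{edge of $\Gamma_2$} learns from these items whether it is cut, that is, whether its ends have different colors. It must not be cut if it is on a tie path. If it is on a block path, it has an item to that block, selected iff it is cut. It has an item to each edge of $H_2$ with the same ends, selected iff that edge is violated.
\item A \emph{block} $B$ has an item to each pair of its ports, and the selected pairs must form a forest $J_B$. Its cost is the least value of $r(F_B)-|J_B|$ over the colorings of $\Gamma[B]$ that cut exactly the reported edges of its path, connect the same ports as $J_B$, and obey the bound of Lemma~\ref{lem:approx}(i) from Step~1.
\item A \emph{link} has an item to each segment that starts at one of its non-root ends. If the item from its edge of $\Gamma_2$ or its block is selected, then its selected segments must be as in Lemma~\ref{lem:paths}(ii).
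\item An \emph{edge of $J$} has an item to each segment joining its ends, and must select one.
\item A \emph{segment} is \emph{requested} if an item from a link, an edge of $J$, or a longer segment is selected. A segment of length at least two has items to its halves, and must select both if it is requested. A segment of length one has cost one if it is requested.
\end{itemize}
The instance has quasi-polynomial size. All costs can be evaluated in quasi-polynomial time, as a block needs to try only violated sets of size $\ell^{O(1)}$.

An item incident to a segment has weight $4pi$, where $i$ is the length of the longest segment incident to it. The other $O(k2^p)$ items have weight $p$. A non-root is incident to at most $4^p$ links, so there are $O(k2^p4^{pi})$ items of weight $4pi$. Hence $\sum_e2^{-w(e)}=O(k)$.

\emph{Soundness.} Take a selection of finite cost, for arbitrary guesses. The zones give a coloring of $P$ that extends $\rho_1$ and $\rho_2$ and is constant on each tie path. We extend it to each block by a coloring attaining the cost of the block, flipped if necessary. We extend it to the remaining vertices without violating a frozen edge. By induction on the length, all links of a requested segment are requested. So the requested links connect the ends of each edge of $J$, and therefore the ends of each active link. By (\ref{eq:cost}), the coloring costs no more than the selection.

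\emph{Completeness.} For the correct guesses, select the items prescribed by $\chi$, the items for the paths of Lemma~\ref{lem:paths}, and recursively the items for their halves. Only links of the spanning forest $\Phi$ are requested. By (\ref{eq:cost}), the selection costs at most $\cost(\chi)$.

By Lemma~\ref{lem:approx}(ii), the set $(A\cap P)\triangle\hat A_2$ contains $O(kp^{38})$ ports of $\cP_2$. Each of them has $O(p^{24})$ edges leaving its zone. So $O(kp^{62})$ items of edges between zones are selected, and $O(kp^6)$ other items of weight $p$. By Lemma~\ref{lem:paths}(iii), the selected items at segments have total weight $O(kp^7s^{o(1)}\log s)=O(kp^8)$. The weight of the selection is thus at most $W$, for some $W=\Theta(kp^{63})$.

Each node has only $(\log k)^{O(1)}$ selected items. This follows from Lemma~\ref{lem:approx} for zones, from the bound on the number of ports for blocks, and from Lemma~\ref{lem:paths}(iii) for segments. The other nodes have $O(1)$ selected items. The selection is therefore sparse.

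Lemma~\ref{lem:selection} solves each instance in time $2^{O(kp^{63}/\sqrt{\log k})}=2^{O(k/p)}$. We return the cheapest coloring obtained if it costs at most $k$, and otherwise report that there is none. \qed
\end{proof}

Lemma~\ref{lem:small} and Theorem~\ref{thm:solver} together solve \textsc{Rank Coloring} deterministically in time $2^{O(k/(\log k)^{1/128})}n^{O(1)}$. Theorem~\ref{thm:main} is the case where all edges are negative.

\section{Concluding remarks}\label{sec:conclusion}

We have not tried to optimize the exponent $1/128$. A 3-CNF formula with $m$ clauses reduces, through \textsc{Edge Bipartization} \cite{HHLP}, to \textsc{Bipartite Contraction} with $k=O(m)$. So the natural target is $2^{O(k/\sqrt{\log k})}n^{O(1)}$, matching the bound of \cite{Anthropic} for \textsc{3-SAT}. Our reduction uses tensors of large degree, and it would be interesting to know whether a subexponential algorithm for \textsc{3-SAT} suffices as a black box.

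The quasi-polynomial bound of Theorem~\ref{thm:tw} comes from $O(\log k)$ rounds, each of which multiplies the number of parts by a polynomial in $k$. Can it be made polynomial? Finally, Lemma~\ref{lem:approx} holds for arbitrary small edge cuts, whatever their cost. It may help to obtain subexponential algorithms for other separation problems, such as \textsc{Multicut}.

\end{document}
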